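\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dlog}{d\!\log}

\title{Affine lines in the complement of an anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a smooth anticanonical divisor in a Fano manifold $X$ of dimension at least two. We prove that either $D$ contains a uniruled divisor, or $X\setminus D$ contains infinitely many divisors covered by affine lines. On the way we show that $X$ is always covered by rational curves meeting $D$ at two points with multiplicities $a$ and $1$, for infinitely many values of $a$.
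\end{abstract}

\maketitle

\section*{Introduction}

On an open variety the role of rational curves is played by affine lines, that is, by nonconstant images of $\mathbb{A}^1$. They are expected to cover the variety when the logarithmic Kodaira dimension is negative \cite{KM}. They cannot cover a log Calabi--Yau variety, and there the question is whether they are Zariski dense. This is the logarithmic form of the density problem for rational curves on Calabi--Yau manifolds.

For surfaces both problems are understood. Chen, Gounelas and Liedtke proved that a complex projective K3 surface contains infinitely many rational curves \cite{CGL}, and Chen and Zhu determined the log K3 surfaces with infinitely many affine lines \cite{CZ}. In the complement of a smooth plane cubic these lines end at torsion points of the cubic. In higher dimension the boundary has no group law that tells us where to look for them.

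We study the problem for a smooth anticanonical divisor $D$ in a Fano manifold $X$ of any dimension. Our main result says that only the uniruled divisors of $D$ can prevent density.

\begin{theorem}\label{main}
Let $X$ be a Fano manifold of dimension $n\geq 2$ and let $D\subset X$ be a smooth anticanonical divisor. Then at least one of the following holds.
\begin{enumerate}
\item $X\setminus D$ contains infinitely many prime divisors covered by affine lines. In particular affine lines are Zariski dense.
\item $D$ contains a uniruled prime divisor. More precisely, for every nef and big divisor $P$ on $D$ there is a uniruled prime divisor $W\subset D$ with $P^{n-2}\cdot W>0$.
\end{enumerate}
\end{theorem}

Clemens' conjecture \cite{Cle} predicts that a very general quintic threefold has finitely many rational curves of each degree. Together with Theorem \ref{main} it gives the following.

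\begin{corollary}\label{quintic}
If Clemens' conjecture holds, then the complement of a very general quintic in $\PP^4$ contains infinitely many hypersurfaces covered by affine lines.
\end{corollary}

Theorem \ref{main} falls short of a complete solution of the density problem. For $n=2$ alternative (2) is impossible, and we recover the del Pezzo case of \cite{CZ}. For $n=3$ it always holds. For $n\geq4$ it is expected to fail in basic examples such as the quintic, but we know no example where this has been proved.

The proof requires covering families of curves with two very unbalanced points at infinity. These exist with no assumption on $D$.

\begin{theorem}\label{ends}
Let $X$ and $D$ be as in Theorem \ref{main}. For infinitely many integers $a$, a general point of $X$ lies on the image of a morphism $f\colon\PP^1\to X$ with $f^*D=a[0]+[\infty]$.
\end{theorem}

Equivalently, the proper Landau--Ginzburg potential of $(X,D)$, studied in \cite{GRZ,You}, is never a Laurent polynomial.

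The two ends of such curves define a correspondence on $D$ which multiplies the holomorphic volume form by $-a$. This is Voisin's construction of $K$-correspondences \cite{Voi}. In Section \ref{one} we show that a correspondence with a large multiplier forces the curves to degenerate a great deal. A maximum principle then bounds the degeneration in terms of the divisors covered by affine lines, independently of $a$. Theorem \ref{ends} is proved in Section \ref{two}, from You's formula for the potential \cite{You} and the unipotency of the quantum connection.

\section{Affine lines}\label{one}

\subsection{Definitions and notations}

We work over $\C$. Throughout, $X$ and $D$ are as in Theorem \ref{main}. We write $U=X\setminus D$, $H=-K_X$ and $m=n-1=\dim D$. We fix an $n$-form $\Omega$ on $X$ with no zeros and a simple pole along $D$. Its residue $\omega$ is a nowhere vanishing $m$-form on $D$, so $D$ is not uniruled. A point is not considered to be uniruled.

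\begin{definition}
A \emph{curve of type $(a_1,\dots,a_k)$} is a morphism $f\colon\PP^1\to X$ with $f^*D=\sum a_i[z_i]$, where the $z_i$ are distinct and the $a_i$ are positive. Its \emph{ends} are the points $f(z_i)$. An \emph{affine line} is a curve with $k=1$. A \emph{wall} is a prime divisor $\Gamma\neq D$ of $X$ whose general point lies on an affine line contained in $\Gamma$.
\end{definition}

\begin{lemma}\label{residue}
Affine lines do not cover $X$, and their ends do not cover $D$.

Let $F\colon\PP^1\times S\to X$ be a family of curves of type $(a,b)$ over a smooth variety of dimension $m$, with ends $p=F(0,\cdot)$ and $q=F(\infty,\cdot)$. Then
\[
F^*\Omega=\frac{dz}{z}\wedge\eta,\qquad \eta=a\,p^*\omega=-b\,q^*\omega .
\]
If one of $F$, $p$, $q$ is dominant then all of them are, and $b^2\deg q=a^2\deg p$.
\end{lemma}

\begin{proof}
The form $F^*\Omega$ has at most simple poles along $z=0$ and $z=\infty$. Hence it equals $\frac{dz}{z}\wedge\eta$ for a form $\eta$ on $S$, and its two residues give the formula for $\eta$. The relation between the degrees follows by integrating $\eta\wedge\bar\eta$. For a family of affine lines there is only one pole, so $F^*\Omega$ and its residue vanish.
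\end{proof}

\subsection{Valuations}\label{val}

Let $L$ be a function field of transcendence degree $n$, and let $v$ be a real valuation of $L$ trivial on $\C$. We say that $g_1,\dots,g_n\in L^*$ are \emph{adapted} to $v$ if
\[
v\Big(\sum c_Ig^I\Big)=\min\{v(g^I): c_I\neq0\}
\]
for every nonzero polynomial with complex coefficients. We recall the weight of a top form, as in \cite{JM,Tem}.

\begin{lemma}\label{weight}
Write a nonzero rational $n$-form as $\Theta=h\,\dlog g_1\wedge\dots\wedge\dlog g_n$, with $g_1,\dots,g_n$ adapted to $v$. Then $A_v(\Theta):=v(h)$ does not depend on the adapted system.
\end{lemma}

\begin{proof}
Each derivation $\delta=g_i\partial/\partial g_i$ satisfies $v(\delta u)\geq v(u)$ on $\C(g_1,\dots,g_n)$ and on its completion. In residue characteristic zero, a finite extension of the completion is an unramified extension followed by extractions of roots. Both steps preserve the inequality, so it holds on $L$. The logarithmic Jacobian between two adapted systems therefore has nonnegative valuation, and so does its inverse.
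\end{proof}

Suppose now that $F\colon\PP^1\times S\dashrightarrow X$ is a dominant family of curves of type $(a,1)$, with $\dim S=m$. We choose $S$ smooth and projective, such that $p,q\colon S\to D$ are morphisms. Put $K=\C(S)$, and view $\C(X)$ as a subfield of $K(z)$.

Let $E\subset S$ be a prime divisor. Extend $\ord_E$ to a valuation $\ord$ of $\overline K$. Its residue field $k$ is an algebraic closure of $\C(E)$. For $c\in\overline K$ and $s\in\mathbb{R}$ consider the valuation of $\overline K(z)$ given by
\[
v_{c,s}\Big(\sum c_i(z-c)^i\Big)=\min_i\,(\ord c_i+is).
\]
Through $F$ it has a centre on $X_k$, which we call its \emph{reduction}.

The reduction is either a $k$-point or the generic point of a rational curve. In the first case it does not change when $s$ varies slightly. In the second case the curve is parametrized by the residue $\bar z$ of $(z-c)/\pi$, where $\ord\pi=s$. The reductions for slightly smaller and slightly larger $s$ are then the images of $\bar z=\infty$ and $\bar z=0$. These facts are read off from the homogeneous coordinates of $F$.

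Choose $r$ with $rD$ very ample, and a basis $f_0=1,f_1,\dots,f_N$ of $H^0(X,rD)\subset\mathcal{O}(U)$. The value of $v$ on a local equation of $D$ at its centre is
\[
v(D)=\frac1r\max_i\big(-v(f_i)\big)\geq0 .
\]

\begin{definition}
The \emph{depth} of the family along $E$ is $\mu_E=\min_s v_{0,s}(D)$.
\end{definition}

The depth is zero for all but finitely many $E$.

\begin{lemma}\label{class}
The class $(a+1)\sum_E\mu_EE-p^*H-a\,q^*H$ is represented by an effective $\mathbb{Q}$-divisor.
\end{lemma}

\begin{proof}
Each $f_i$ is a Laurent polynomial in $z$ with exponents in $[-ra,r]$. So $\lambda(s)=v_{0,s}(D)$ is convex, and it equals $\alpha_E+as$ for $s\gg0$ and $\beta_E-s$ for $s\ll0$.

The coefficients of $z^{-ra}$ in the $f_i$ are homogeneous coordinates of $p$, and the coefficients of $z^r$ are homogeneous coordinates of $q$. Thus $\sum\alpha_EE\sim_{\mathbb{Q}}p^*H$ and $\sum\beta_EE\sim_{\mathbb{Q}}q^*H$. By convexity, for every $s$,
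\[
(a+1)\lambda(s)\geq(\alpha_E+as)+a(\beta_E-s)=\alpha_E+a\beta_E.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The main point is the following bound, in which $a$ does not appear.

\begin{proposition}\label{depth}
Suppose that $W=p(E)$ is a divisor of $D$ which is not uniruled, and that $\mu_E>0$. Then there is a wall $\Gamma$, covered by affine lines of degree at most $a+1$, such that
\[
\mu_E\leq\ord_E\,p^*(\Gamma|_D).
\]
\end{proposition}

\begin{proof}
Let $x,y$ generate the maximal ideal of $\mathcal{O}_{X,W}$, with $y$ an equation of $D$. Let $w_1,\dots,w_{m-1}\in\mathcal{O}_{X,W}$ restrict to a transcendence basis of $\C(W)$. Up to a unit of $\mathcal{O}_{X,W}$,
\begin{equation}\label{omega}
\Omega=x\,\dlog y\wedge\dlog x\wedge\dlog w_1\wedge\dots\wedge\dlog w_{m-1}.
\end{equation}
Put $e=\ord_Ep^*x=\ord_Ep^*W$. The point $F(0)\in X(K)$ reduces to a point $\bar p\in X(k)$ lying over the generic point of $W$. We call a valuation \emph{near} if its reduction is $\bar p$.

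\emph{Step 1: all the valuations $v_{0,s}$ are near.} No rational curve of $D_k$ passes through $\bar p$. Indeed, spreading out such a curve would give an irreducible uniruled subvariety of $D$ containing $W$, and neither $W$ nor $D$ is uniruled.

The valuation $v_{0,s}$ is near for $s\gg0$. Since $\mu_E>0$, its reduction lies in $D_k$ for every $s$. The reduction can only change by passing through a rational curve, so it is always $\bar p$. In particular $F(\infty)$ reduces to $\bar p$, and the rational functions $x,y\in K(z)$ have no pole at $0$ or $\infty$.

\emph{Step 2: choice of a path.} We claim that there is $c\in\overline K^{\,*}$, a pole of $x$ or of $y$, such that
\begin{equation}\label{path}
v_{c,s}(x)\leq e\qquad\text{for all } s\geq s_1:=\ord c .
\end{equation}
If $x$ does not depend on $z$, take any pole of $y$. One exists because $y$ is nonzero and vanishes at $z=0$.

Otherwise, consider the subset $\{v(x)\leq e\}$ of the Berkovich line over the completion of $\overline K$. It is the preimage under $x$ of a closed disc around $\infty$, and each of its connected components maps onto that disc \cite[Chapter 9]{BR}. The component containing the point $z=0$ therefore contains a pole $c$ of $x$, together with the segment joining $0$ to $c$. This proves the claim.

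Write $v_s=v_{c,s}$. The valuation $v_{s_1}=v_{0,s_1}$ is near. For $s\gg0$ the valuation $v_s$ is not near, because it is negative on $x$ or on $y$. Let $s_2>s_1$ be the first value for which $v_s$ is not near.

\emph{Step 3: the ratio $v_s(y)/v_s(x)$ is constant on $[s_1,s_2)$.} Let $s_1<s<s_2$, and compute weights in the field $K(c)(z)$. The system $p^*x,\,p^*w_1,\dots,p^*w_{m-1},\,z-c$ is adapted to $v_s$. Lemma \ref{residue} and \eqref{omega} give
\[
A_{v_s}(\Omega)=e+v_s\Big(\frac{z-c}{z}\Big)=e+s-s_1>e .
\]
If $v_s(y)/v_s(x)$ were irrational, then $x,y,w_1,\dots,w_{m-1}$ would also be adapted to $v_s$. By \eqref{omega} and \eqref{path} we would get $A_{v_s}(\Omega)=v_s(x)\leq e$, against Lemma \ref{weight}. So the ratio is a continuous function with rational values, hence a constant $\rho>0$. In particular
\begin{equation}\label{rho}
\mu_E\leq v_{s_1}(y)=\rho\,v_{s_1}(x)\leq\rho\,e .
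\end{equation}

\emph{Step 4: the wall.} The reduction of $v_{s_2}$ is a rational curve $\bar f\colon\PP^1_k\to X_k$ of degree at most $a+1$, with $\bar f(\infty)=\bar p$. By Step 1 it is not contained in $D_k$, so $v_{s_2}(f_i)\geq0$ for all $i$. The $f_i$ have no pole on the disc $\ord(z-c)\geq s_2$, which does not contain $0$. Hence they reduce to polynomials in $\bar z$, and $\bar f$ is an affine line over $k$.

Let $\Gamma$ be the closure of the image of $\PP^1_k$ in $X$. It contains $W$, it meets $U$, and it is covered by affine lines. By Lemma \ref{residue} it is not all of $X$. So it is a wall.

As $s$ increases to $s_2$, the value $v_s(y)$ tends to zero, and hence so does $v_s(x)$. Therefore $x$ and $y$ are nonzero on $\Gamma$, and for $s$ slightly less than $s_2$,
\[
v_s(x)=(s_2-s)\ord_\infty\bar f^*x,\qquad v_s(y)=(s_2-s)\ord_\infty\bar f^*y .
\]
The restriction of $\ord_\infty$ to $\C(\Gamma)$ is centred at the generic point of $W$. It is thus a multiple of $\ord_{W'}$, for a prime divisor $W'$ over $W$ on the normalization of $\Gamma$. It follows that
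\[
\rho=\frac{\ord_{W'}y}{\ord_{W'}x}\leq\ord_{W'}y\leq\operatorname{mult}_W(\Gamma|_D).
\]
Together with \eqref{rho} this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that (2) fails. Then there is a nef and big divisor $P$ on $D$ with $P^{m-1}\cdot W=0$ for every uniruled prime divisor $W$.

By Theorem \ref{ends} there is a dominant family of type $(a,1)$ with $a$ as large as we like. Put $\nu=\deg p$. By Lemma \ref{residue} we have $\deg q=a^2\nu$, so the Khovanskii--Teissier inequality \cite[Theorem 1.6.1]{Laz} gives
\[
q^*H\cdot(p^*P)^{m-1}\geq\kappa\,\nu\,a^{2/m},\qquad \kappa=(H^n)^{1/m}(P^m)^{(m-1)/m}>0 .
\]

If $E\cdot(p^*P)^{m-1}\neq0$, then $p(E)$ is a divisor and it is not uniruled. Apply Proposition \ref{depth} to each such $E$ of positive depth, and let $\Gamma_a$ be the reduced sum of the walls obtained. By Lemma \ref{class} and the projection formula,
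\[
a\,q^*H\cdot(p^*P)^{m-1}\leq(a+1)\sum_E\mu_E\,E\cdot(p^*P)^{m-1}\leq(a+1)\,\nu\;\Gamma_a|_D\cdot P^{m-1}.
\]
Hence
\begin{equation}\label{growth}
\Gamma_a|_D\cdot P^{m-1}\geq\frac{\kappa}{2}\,a^{2/m}.
\end{equation}
The right hand side is unbounded and $\Gamma_a$ is reduced, so there are infinitely many walls.
\end{proof}

Corollary \ref{quintic} follows, because a uniruled surface contains uncountably many rational curves.

\begin{remark}
The assumption on $W$ serves to keep the reductions away from rational curves inside $D$. If $W$ is uniruled, the path of Step 2 can travel along such a curve to a special point of $W$, where Step 3 no longer applies. A bound for $\mu_E/\ord_Ep^*W$ depending only on $W$ would remove this obstacle.
\end{remark}

\begin{example}
Let $D\subset\PP^2$ be a cubic and consider its tangent lines, so that $a=2$ and $\nu=1$. Then $\deg p^*H=9$ and $\deg q^*H=36$, and Lemma \ref{class} gives $\sum\mu_E\geq27$. The walls of anticanonical degree at most three are the nine flex lines, and Proposition \ref{depth} gives $\mu_E\leq3$ at each flex. Both estimates are therefore equalities.
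\end{example}

\section{Curves with two ends}\label{two}

In this section we prove Theorem \ref{ends}. From Section \ref{one} we only use Lemma \ref{residue}.

By that lemma there is a countable union $Z$ of proper closed subsets of $D$ which contains
\begin{itemize}
\item the rational curves of $D$ and the ends of affine lines;
\item the ends of the two-ended curves $f$ for which $f^*T_X(-\log D)$ is not trivial;
\item both ends of a two-ended curve, as soon as it contains one of them.
\end{itemize}
For the second item, note that $dF$ trivializes $f^*T_X(-\log D)$ at the points where $\eta\neq0$.

We fix a very general point $x\in U$. It lies on no affine line, and on no two-ended curve with an end in $Z$.

\subsection{Preliminary results}

We first recall the balancing condition for limits of curves with prescribed tangency, as in \cite{Gat}.

\begin{lemma}\label{balance}
Let $f\colon(C;z_1,\dots,z_k)\to X$ be a nodal limit of curves of type $(a_1,\dots,a_k)$, and let $Q$ be a connected component of $f^{-1}(D)$. Then $\sum_{z_i\in Q}a_i$ is the sum of $H\cdot f_*Q$ and of the contact orders, at points of $Q$, of the components not mapped into $D$. In particular $Q$ contains one of the $z_i$.
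\end{lemma}

\begin{proof}
On the total space of the degeneration $f^*D=\sum a_i\sigma_i+V$, where the $\sigma_i$ are the marked sections and $V$ is vertical. If $Q$ is a point the statement is clear. Otherwise, compute the degree of $f^*D$ on $Q$, using that the part of $V$ supported on $Q$ has degree zero on $C$. The last assertion holds because $H$ is ample.
\end{proof}

\begin{lemma}\label{comb}
Let $f\colon(C;z_0,\dots,z_k)\to X$ be a stable limit of curves of type $(a_1,\dots,a_k)$ with an additional marked point $z_0$ mapped to $x$. Assume $k\geq3$.
\begin{enumerate}
\item The component containing $z_0$ survives in the stabilization of the marked curve.
\item Suppose that the stabilization has two components, one carrying $z_0,z_1$ and the other carrying $z_2,\dots,z_k$. Then $C$ consists of a tree $Q$, contracted to a point of $D\setminus Z$, and of a curve $C_i\ni z_i$ of type $(c_i,a_i)$ for each $i\geq1$ with $z_i\notin Q$. Each $C_i$ is attached to $Q$ at its first end. Moreover $z_0\in C_1$ and $\sum c_i=\sum_{z_j\in Q}a_j$.
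\end{enumerate}
\end{lemma}

\begin{proof}
A nonconstant component through $x$ has at least two points over $D$. Since $C$ is a tree, Lemma \ref{balance} shows that they lead to different marked points. This proves (1) if $z_0$ lies on a nonconstant component. If $z_0$ lies on a contracted component, then by stability at least two branches leave that component, and each carries at least two marked points. So (1) holds again, and this case does not occur in (2).

In (2), the component $C_1$ containing $z_0$ has exactly two points over $D$, and its ends lie outside $Z$. The component $Q$ of $f^{-1}(D)$ on the side of $z_2,\dots,z_k$ is therefore contracted. It contains a marked point, so it contains the second component of the stabilization. Hence every other branch leaving $Q$ carries at most one marked point.

Such a branch starts with a nonconstant curve $C_i$ which is neither contained in $D$ nor an affine line. So the branch carries a marked point $z_i$, and $C_i$ has exactly two ends, both outside $Z$.

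Any further nonconstant component in this branch, or on the side of $z_1$, would produce one of the following: a component of $f^{-1}(D)$ without marked points, an affine line ending outside $Z$, or a rational curve of $D$ not contained in $Z$. All three are excluded. The contact orders are given by Lemma \ref{balance}.
\end{proof}

\begin{proposition}\label{start}
There is a dominant family of curves of type $(a,1)$ for some $a\geq2$.
\end{proposition}

\begin{proof}
Suppose not. Then every curve of type $(c,1)$ with ends outside $Z$ has $c=1$. We call these curves \emph{conics}. They are birational onto their images, and they are immersed with trivial normal bundle.

\emph{Step 1: a very free curve is numerically a sum of conics.} Since $X$ is Fano, there is a very free rational curve $R$ through $x$ transverse to $D$ \cite[Chapters II and V]{Kol}. Its degree $d$ is at least $3$. Its deformations through $x$, marked at $z_0$ and at the $d$ points over $D$, form a family of dimension $d-2=\dim M_{0,d+1}$.

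This family is quasi-finite over $M_{0,d+1}$. Otherwise the rigidity lemma would give a limit with a tail attached at $z_0$, passing through $x$ and carrying none of $z_1,\dots,z_d$. By Lemma \ref{balance} the tail would contain an affine line through $x$.

The closure of the family therefore surjects onto $\overline M_{0,d+1}$, and Lemma \ref{comb}(2) writes the class of $R$ as a sum of conics.

\emph{Step 2: at least two conics pass through a general point of $D$.} Let $F\colon\PP^1\times S\dashrightarrow X$ be the family of all conics with ordered ends. On a resolution of $F$, the only divisors dominating $D$ are the two sections, since $D$ is not uniruled. So $\deg F=\deg p+\deg q=2\deg p$. It follows that the same number of conics passes through a general point of $X$ and through a general point of $D$.

If this number is one, the universal conic maps birationally to $X$, and is an isomorphism near a general conic $C$. A divisor in the space of conics then sweeps out a divisor $G\subset X$, passing through a prescribed general point, with $G\cdot C=0$. By Step 1 we get $G\cdot R=0$, which is impossible for a very free curve.

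\emph{Step 3: smoothing.} Choose a conic $C_1$ through $x$, and a different conic $C_2$ through one of its ends. Join them by a contracted component $Q$. Mark the point $z_0$ over $x$, the free ends $z_1\in C_1$ and $z_2\in C_2$, and a point $z_3\in Q$.

At this point the space of four-pointed stable maps with $f(z_0)=x$ has dimension at least five. The vanishing of the equation of $D$ on $z_1+z_2+2z_3$ imposes four conditions.

No other nearby solution has a singular domain. Indeed, if exactly one node is smoothed, we get a curve of degree two which is not contained in $D$ and has contact at least three with it. If no node is smoothed the map does not move, because the conics have trivial normal bundle.

We obtain a family of stable maps $f\colon\mathcal S\to X$ over a smooth projective curve $B$. Its general member has type $(1,1,2)$ and passes through $x$, and one member is $C_1\cup Q\cup C_2$. The image of $\mathcal S$ contains $C_1$ and $C_2$, so it is a surface and $(f^*H)^2>0$.

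\emph{Step 4: the contradiction.} Let $\delta>0$ be the degree of $B\to\overline M_{0,4}$, and let $\sigma_i$ be the marked sections. By Lemma \ref{comb}(1) we have $\sigma_0^2=-\delta$. Since $f^*H\cdot\sigma_0=0$, we can write
\[
f^*H\equiv4\sigma_0+4\delta\,\Phi-\sum_{b\in B}V_b .
\]
Here $\Phi$ is a fibre, and $V_b$ is supported on the components of the fibre over $b$ which do not meet $\sigma_0$. Thus $(f^*H)^2=16\delta+\sum V_b^2$, with every $V_b^2\leq0$.

Let $b$ lie over the boundary point $(z_0z_1\,|\,z_2z_3)$. In Lemma \ref{comb}(2) we have $c_1=1$, which forces $z_3\in Q$, $z_2\notin Q$ and $c_2=1$. So the fibre is a chain $C_1\cup Q\cup C_2$ of two conics and one contracted component.

Let $\ell_i$ be the thickness in $\mathcal S$ of the node $C_i\cap Q$. Then $\ell_1$ is the ramification index of $B\to\overline M_{0,4}$ at $b$. Near this fibre $f^*D=\sigma_1+\sigma_2+2\sigma_3+\ell Q$ for some $\ell$. Taking degrees on $C_i$ gives $2=1+\ell/\ell_i$, so $\ell_1=\ell_2=\ell$. Hence
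\[
V_b=2\ell\,Q+4\ell\,C_2,\qquad V_b^2=-8\ell .
\]
The fibres over this boundary point contribute $-8\delta$ in total, and so do those over $(z_0z_2\,|\,z_1z_3)$. Therefore $(f^*H)^2\leq0$, which contradicts Step 3.
\end{proof}

\subsection{The quantum period}

Let $N_a$ be the genus zero Gromov--Witten invariant of $X$ relative to $D$, with one marked point of contact order $a$ mapped to a given point of $D$ and one free marked point of contact order one. We sum over all curve classes of degree $a+1$.

\begin{lemma}\label{count}
We have $N_a\neq0$ if and only if there is a dominant family of curves of type $(a,1)$.
\end{lemma}

\begin{proof}
Choose the given point outside $Z$. The map to $X$ underlying a relative stable map satisfies the conclusion of Lemma \ref{balance}. The component of $f^{-1}(D)$ containing the first marked point is contracted. A nonconstant curve meeting it is not an affine line, so it leads to the second marked point. There is thus exactly one such curve, and by Lemma \ref{balance} and stability it is the whole domain.

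So all the maps counted are curves of type $(a,1)$ with $f^*T_X(-\log D)$ trivial. They are unobstructed, they move in dominant families, and each counts with multiplicity one. Conversely, by Lemma \ref{residue} a dominant family contains such a curve through a general point of $D$.
\end{proof}

For $d\geq2$ let
\[
p_d=\sum_{H\cdot\beta=d}\langle[\mathrm{pt}]\,\psi^{d-2}\rangle^X_{0,1,\beta},
\]
and put $p_0=1$ and $p_1=0$. The series $G(t)=\sum p_dt^d$ is the \emph{quantum period} of $X$. We use the main theorem of \cite{You}, which holds for every smooth nef anticanonical divisor. We state it with curve classes replaced by their degrees. The case of toric del Pezzo surfaces is in \cite{GRZ}.

\begin{theorem}[You]\label{you}
Let $g(t)=\sum_{d\geq2}(d-1)!\,p_dt^d$ and $\vartheta(u)=u^{-1}+\sum_{a\geq1}aN_au^a$. Then $\vartheta(te^{g(t)})=1/t$.
\end{theorem}

We write $\theta=t\,d/dt$.

\begin{lemma}\label{qde}
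The series $\widehat G=\sum d!\,p_dt^d=1+\theta g$ is annihilated by an operator $\sum_{j=0}^Jt^jQ_j(\theta)$, where the $Q_j$ are polynomials, $Q_0\neq0$, and all the roots of $Q_0$ are integers.
\end{lemma}

\begin{proof}
The quantum period is a coordinate of a solution of the quantum differential equation $\theta s=M(t)s$ \cite{Giv}. Here $M(t)$ is the matrix of quantum multiplication by $H$. It is polynomial in $t$, and $M(0)$ is nilpotent. All solutions therefore have entries in $\C\{t\}[\log t]$.

Consider the scalar equation over $\C(t)$ whose solutions are the values of this coordinate on all solutions of the system. By Fuchs' theorem it is regular singular at $0$, with integer exponents. Write it as $\sum t^jP_j(\theta)$, where $P_0\neq0$ is the indicial polynomial. Then $\sum_jP_j(d-j)\,p_{d-j}=0$ for every $d$. Multiplying by $d!$ shows that the polynomials $Q_j(\theta)=(\theta+1)\cdots(\theta+j)P_j(\theta)$ have the required property.
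\end{proof}

\subsection{Proof of Theorem \ref{ends}}

Suppose that the theorem fails. By Lemma \ref{count} and Proposition \ref{start}, $\vartheta$ is then a Laurent polynomial whose top degree $A$ is at least $2$.

Put $t=1/\vartheta(u)$ and extend $\theta$ to a derivation of $\C(u)$. By Theorem \ref{you}, the expansion at $u=0$ of the rational function $\theta u/u$ is $\widehat G$. The operator of Lemma \ref{qde} thus annihilates $\theta u/u$ in $\C(u)$.

Now expand at $u=\infty$, where $t^{1/A}$ is a local parameter. The operator preserves the classes of exponents modulo $\mathbb{Z}$. The smallest exponent occurring in any one class must be a root of $Q_0$, hence an integer. So $\theta u/u\in\C[[t]]$, with constant term $-1/A$. It follows that $u=t^{-1/A}h(t)$ for a unit $h\in\C[[t]]$.

Let $\zeta$ be a primitive $A$-th root of unity. The automorphism $t^{1/A}\mapsto\zeta^{-1}t^{1/A}$ fixes $t$ and sends $u$ to $\zeta u$. Therefore $\vartheta(\zeta u)=\vartheta(u)$. Comparing the coefficients of $u^{-1}$ gives $\zeta=1$, which contradicts $A\geq2$. \qed

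\begin{thebibliography}{GRZ24}

\bibitem[BR10]{BR} M.~Baker and R.~Rumely. \emph{Potential theory and dynamics on the Berkovich projective line}. Math. Surveys Monogr. 159, Amer. Math. Soc., 2010.

\bibitem[CGL22]{CGL} X.~Chen, F.~Gounelas and C.~Liedtke. Curves on K3 surfaces. \emph{Duke Math. J.} 171, 2022.

\bibitem[Cle87]{Cle} H.~Clemens. Curves on higher-dimensional complex projective manifolds. In \emph{Proceedings of the ICM (Berkeley, 1986)}, Amer. Math. Soc., 1987.

\bibitem[CZ17]{CZ} X.~Chen and Y.~Zhu. $\mathbb{A}^1$ curves on log K3 surfaces. \emph{Adv. Math.} 313, 2017.

\bibitem[Gat02]{Gat} A.~Gathmann. Absolute and relative Gromov--Witten invariants of very ample hypersurfaces. \emph{Duke Math. J.} 115, 2002.

\bibitem[Giv96]{Giv} A.~Givental. Equivariant Gromov--Witten invariants. \emph{Int. Math. Res. Not.} 1996, no.~13.

\bibitem[GRZ24]{GRZ} T.~Gr\"afnitz, H.~Ruddat and E.~Zaslow. The proper Landau--Ginzburg potential is the open mirror map. \emph{Adv. Math.} 447, 2024.

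\bibitem[JM12]{JM} M.~Jonsson and M.~Musta\c{t}\u{a}. Valuations and asymptotic invariants for sequences of ideals. \emph{Ann. Inst. Fourier} 62, 2012.

\bibitem[KM99]{KM} S.~Keel and J.~McKernan. Rational curves on quasi-projective surfaces. \emph{Mem. Amer. Math. Soc.} 140, 1999.

\bibitem[Kol96]{Kol} J.~Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem[Laz04]{Laz} R.~Lazarsfeld. \emph{Positivity in algebraic geometry I}. Springer, 2004.

\bibitem[Tem16]{Tem} M.~Temkin. Metrization of differential pluriforms on Berkovich analytic spaces. In \emph{Nonarchimedean and tropical geometry}, Springer, 2016.

\bibitem[Voi04]{Voi} C.~Voisin. Intrinsic pseudo-volume forms and $K$-correspondences. In \emph{The Fano Conference}, Univ. Torino, 2004.

\bibitem[You24]{You} F.~You. The proper Landau--Ginzburg potential, intrinsic mirror symmetry and the relative mirror map. \emph{Comm. Math. Phys.} 405, 2024.

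\end{thebibliography}

\end{document}
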